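\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{step}{Step}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}

\title[Indices of semi-log canonical pairs]{The indices of numerically trivial log canonical divisors of semi-log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the indices of semi-log canonical Calabi--Yau pairs with standard coefficients and coregularity at most two, in all dimensions. They are exactly the integers $m$ with $\varphi(m)\le 20$. This includes $60$, which does not occur for smooth threefolds. The same list holds for strictly log canonical singularities of coregularity at most two. We also show that abundance for numerically trivial canonical divisors fails for rational singularities in every dimension at least three.
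\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$, and the terminology for pairs is that of \cite{Ko13}. We write $\varphi$ for Euler's function. Our starting point is the following theorem of Gongyo.

\begin{thm}[\cite{G}]\label{gongyo}
If $(X,\Delta)$ is a projective semi-log canonical pair and $K_X+\Delta\equiv0$, then $K_X+\Delta\sim_\Q0$.
\end{thm}

Two questions arise from it. Which multiple of $K_X+\Delta$ is trivial? Can the assumption on singularities be weakened?

\begin{defi}
A \emph{Calabi--Yau pair} is a connected projective semi-log canonical (slc) pair $(X,\Delta)$ with $K_X+\Delta\equiv0$. Its \emph{index} is the least $m>0$ with $m(K_X+\Delta)\sim0$. Its \emph{coregularity} is the least dimension of a stratum of a dlt blow-up of its normalization. We say that $\Delta$ has \emph{standard coefficients} if each coefficient is $1$ or $1-1/q$ for a positive integer $q$.
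\end{defi}

Much is known about the existence of a bound. Jiang and Liu bounded the index of slc threefolds \cite{JL}. Recent preprints prove log abundance \cite{O1} and bound the index in terms of the dimension and the coefficients (\cite{O2}, \cite[Corollary 1.5]{HLS}).

Exact lists are known in few cases. For standard coefficients, the index is $1$ or $2$ in coregularity zero \cite{FMM}. It lies in $\{1,2,3,4,6\}$ in coregularity one, and it is bounded in coregularity two \cite{FFMP}. The indices of smooth threefolds are the integers $m\ne60$ with $\varphi(m)\le20$ (\cite{B}, \cite{MO}). Ishii and Fujino obtained the same list for strictly log canonical threefold singularities (\cite{I}, \cite{Fj2}).

We settle coregularity two. This covers every Calabi--Yau threefold pair with standard coefficients that is not klt, and in particular every non-normal one.

\begin{thm}\label{main}
Let $(X,\Delta)$ be a Calabi--Yau pair of any dimension, with standard coefficients and coregularity at most two. Then its index $m$ satisfies $\varphi(m)\le20$; in particular $m\le66$.

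Conversely, every $m$ with $\varphi(m)\le20$ is the index of a projective simple normal crossing threefold $X$ with $K_X\equiv0$ and coregularity two.
\end{thm}

Thus gluing produces exactly one index that smooth threefolds do not have. The same value appears for normal singularities from dimension four on.

\begin{thm}\label{local}
Let $(X,\Delta)$ be a log canonical pair with standard coefficients, and let $x\in X$ be a closed point which is an lc center of coregularity at most two. Then the Cartier index $m$ of $K_X+\Delta$ at $x$ satisfies $\varphi(m)\le20$.

Every such $m$, including $60$, occurs for an isolated fourfold singularity of coregularity two with $\Delta=0$.
\end{thm}

Theorem \ref{main} follows from a description valid in every coregularity. Let $V$ be a projective variety with canonical singularities and $K_V\sim0$, and let $\omega$ generate $H^0(V,K_V)$. A birational self-map $g$ of $V$ satisfies $g^*\omega=\lambda\omega$, where $\lambda$ is a root of unity by the theorem of Nakamura--Ueno and Deligne \cite[Theorem 14.10]{U}. We call $\lambda$ the \emph{multiplier} of $g$. Let $M_c$ be the set of orders of all multipliers with $\dim V=c$. The map $g$ is allowed to have infinite order.

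\begin{thm}\label{formula}
The set of indices of Calabi--Yau pairs with standard coefficients and coregularity $c$ is
$$M_c\cup\{2m\mid m\in M_c\text{ is odd}\}.$$
Every element of $M_c$ occurs in dimension $c+1$, with $\Delta=0$ and $K_X$ Cartier.
\end{thm}

Now we turn to the second question. Semi-log canonical singularities are Du Bois, and so are rational singularities \cite[Chapter 6]{Ko13}. Moreover, abundance holds for $\Q$-factorial surfaces without any assumption on discrepancies \cite{Fj3}. Nevertheless, Theorem \ref{gongyo} does not extend to these classes.

\begin{thm}\label{nonlc}
For every $n\ge3$ there is a normal projective $\Q$-factorial $n$-fold $X$ with rational singularities such that $K_X\equiv0$ and $K_X\not\sim_\Q0$. There are also such $n$-folds on which $K_X$ is torsion of arbitrarily large order.
\end{thm}

These results are sharp forms of Theorem \ref{gongyo}, and they fall short of a new general boundedness theorem. We do not compute $M_c$ for $c\ge3$. Nor do we prove Shokurov's index conjecture for klt singularities; for its failure in the non-klt case, see \cite{NS}.

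The upper bounds use the method of Fujino (\cite{Fj1}, \cite{Fj2}), which also underlies \cite{G} and \cite{FG}, together with Koll\'ar's $\PP^1$-links. We recall the necessary facts in Section \ref{prelim} and treat singularities in Section \ref{lc}. In Section \ref{rep} we compute $M_2$. The lattice technique there is that of McMullen \cite{Mc} and Brandhorst \cite{Br}, and Proposition \ref{sixty} may be known to specialists in K3 surfaces. Section \ref{slc} proves Theorems \ref{main} and \ref{formula}, and Section \ref{non} proves Theorem \ref{nonlc}. In Section \ref{appl} we finish Theorem \ref{local} and give a non-smoothability result. None of the proofs depends on the 2026 preprints cited above.

\section{Preliminaries}\label{prelim}

A \emph{stratum} of a dlt pair $(Y,\Gamma)$ is an irreducible component of $Y$ or an lc center. A stratum $V$ is normal, and $(Y,\Gamma)$ has simple normal crossings at its generic point. Adjunction gives a dlt pair $(V,\Gamma_V)$, which is klt exactly when $V$ is minimal \cite[Section 4.2]{Ko13}.

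Suppose that $\Gamma$ is reduced and that a form $\Omega$ generates $\OO_Y(K_Y+\Gamma)$. Its iterated residue $\omega_V$ is defined up to sign and has divisor $-\Gamma_V$. If $V$ is minimal, then $\Gamma_V$ is integral and effective with coefficients less than one. Hence $\Gamma_V=0$, and $V$ has canonical singularities with $K_V\sim0$.

If a closed point $x$ is an lc center, its \emph{coregularity} is the least dimension of a stratum lying over $x$ on a dlt blow-up. In both the global and the local setting, $\dim X$ minus the coregularity is the largest rational rank of a quasi-monomial valuation of log discrepancy zero. In the local setting the valuation is required to be centered at $x$. So the coregularity does not depend on the dlt blow-up, and finite crepant covers preserve it.

The next statement is due to Fujino and Koll\'ar (cf.\ \cite[Lemma 2.16]{FG}, \cite[Theorem 4.45]{Ko13}). We include the argument in order to keep track of the constant.

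\begin{lem}\label{link}
Let $t\in T$ be a germ of a normal variety, possibly a point. For $i=1,2$, let $(Y_i,\Gamma_i)$ be an irreducible dlt pair with a projective contraction onto $T$. Let $\Omega_i$ generate $\OO_{Y_i}(K_{Y_i}+\Gamma_i)$, and let $V_i$ be a minimal stratum lying over $t$.

Suppose that $\phi:Y_1\dashrightarrow Y_2$ is birational, covers an automorphism of $t\in T$, and satisfies $\phi^*\Omega_2=\lambda\Omega_1$ with $\lambda\in\C^*$. Then there is a birational map $\psi:V_1\dashrightarrow V_2$ with
$$\psi^*\omega_{V_2}=\pm\lambda\,\omega_{V_1}.$$
\end{lem}

\begin{proof}
First let $\phi$ be the identity. By \cite[Theorem 4.40]{Ko13}, any two minimal strata over $t$ are joined by a chain of $\PP^1$-links. In one link, the two strata are the sections $z=0$ and $z=\infty$ of a stratum birational to $\PP^1\times V$. The form on that stratum has no other zero or pole on the generic fiber. It therefore equals $d\log z\wedge\omega$ for a form $\omega$ on $V$, and its two residues are opposite. This proves the lemma in this case. It also shows that all minimal strata over $t$ have the same dimension.

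In general, let $k$ be the codimension of $V_1$. Take a monomial valuation $v$ at the generic point of $V_1$ whose $k$ weights are linearly independent over $\Q$. It has log discrepancy zero. So it is also monomial at a stratum $V'$ of $Y_2$ over $t$, of codimension at least $k$. Exchanging the roles of $Y_1$ and $Y_2$ shows that $V'$ has codimension exactly $k$ and is minimal.

Both $\C(V_1)$ and $\C(V')$ are the residue field of $v$. On a common log resolution, $v$ is again monomial at a stratum of codimension $k$. On each of the three models, the values of the $k$ boundary coordinates form a basis of the value group. Up to units, these coordinates are thus related by monomial substitutions of determinant $\pm1$. Hence $\omega_{V'}$ corresponds to $\pm\lambda\omega_{V_1}$. Finally, we apply the first case to $V'$ and $V_2$.
\end{proof}

We put
$$\overline M_c=M_c\cup\{2m\mid m\in M_c\text{ is odd}\}.$$

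\begin{lem}\label{sign}
Let $\zeta$ be a primitive $m$-th root of unity. If $\zeta$ or $-\zeta$ is a multiplier in dimension $c$, then $m\in\overline M_c$.
\end{lem}

\begin{proof}
Let $m'$ be the order of the multiplier. Then $m=m'$, or $m'=2m$, or $m=2m'$ with $m'$ odd. In the second case we replace the birational map by its square.
\end{proof}

\section{Log canonical case}\label{lc}

\begin{thm}\label{localbound}
Let $(X,\Delta)$ be a log canonical pair with standard coefficients. Let $x$ be a closed point which is an lc center of coregularity $c$. Then the Cartier index $m$ of $K_X+\Delta$ at $x$ lies in $\overline M_c$.
\end{thm}

\begin{proof}
Take the index one cover $(\tilde X,\tilde\Delta)$ near $x$ \cite[2.49 and Proposition 2.50]{Ko13}. It is log canonical, and $\tilde\Delta$ is reduced. There is a single point $\tilde x$ over $x$, and it is an lc center of coregularity $c$. The sheaf $\OO(K_{\tilde X}+\tilde\Delta)$ has a generator $\Omega$ with $\sigma^*\Omega=\zeta\Omega$. Here $\sigma$ generates the Galois group and $\zeta$ is a primitive $m$-th root of unity.

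Let $V$ be a minimal stratum over $\tilde x$ on a dlt blow-up. It is projective and canonical of dimension $c$, with $K_V\sim0$. Apply Lemma \ref{link} to the birational map induced by $\sigma$, with $V_1=V_2=V$. We obtain a birational self-map of $V$ with multiplier $\pm\zeta$. Lemma \ref{sign} gives $m\in\overline M_c$.
\end{proof}

\section{Orders of $B$-pluricanonical representations}\label{rep}

Clearly $M_0=\{1\}$ and $M_1=\{1,2,3,4,6\}$. In this section we prove:

\begin{thm}\label{M2}
We have $M_2=\overline M_2=\{m\mid\varphi(m)\le20\}$. Each of these values is attained by an automorphism of a projective K3 surface.
\end{thm}

Machida and Oguiso \cite{MO} showed that the multipliers of K3 automorphisms of \emph{finite} order have exactly the orders $m\ne60$ with $\varphi(m)\le20$. So the main point is the following.

\begin{prop}\label{sixty}
There is a projective K3 surface with an automorphism whose multiplier has order $60$.
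\end{prop}

We use two results of Nikulin \cite[Corollary 1.12.3 and Theorem 1.14.2]{N}. Let $\Lambda$ be the K3 lattice, and let $\ell(L)$ be the least number of generators of the discriminant group of an even lattice $L$.
\begin{itemize}
\item[(N1)] If $L$ has signature $(t_+,t_-)$ with $t_+\le3$, $t_-\le19$ and $22-\operatorname{rank}L>\ell(L)$, then $L$ embeds primitively in $\Lambda$.
\item[(N2)] If $L$ is indefinite and $\operatorname{rank}L\ge\ell(L)+2$, then every isometry of its discriminant form lifts to $L$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{sixty}]
Let $\zeta$ be a primitive $60$-th root of unity. Put $K=\Q(\zeta)$, $\theta=\zeta+\zeta^{-1}$ and $F=\Q(\theta)$. Then $F$ is totally real of degree $8$, and $\OO_F=\Z[\theta]$. Hence the different of $F$ is a principal ideal $(\delta)$. Since $\zeta^2$ has order $30$, which is not a prime power, $\zeta-\zeta^{-1}$ is a unit. Therefore $\delta$ also generates the different of $K$.

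Choose $b\in\OO_F$ such that $b/\delta$ is positive at exactly one real place. The narrow ideal class of $(b)$ contains a prime ideal of degree one and odd norm $p$. This ideal has a generator $a$ with the same signs as $b$. Let $T$ be the group $\OO_K$ with the form
$$\langle x,y\rangle=\operatorname{Tr}_{K/\Q}(ax\bar y/\delta).$$
This form is integral. It is even because $\langle x,x\rangle=2\operatorname{Tr}_{F/\Q}(ax\bar x/\delta)$. Its signature is $(2,14)$. Its dual lattice is $a^{-1}\OO_K$, so its discriminant group is $\OO_K/a\OO_K\simeq(\Z/p)^2$.

By (N1), we may embed $T$ primitively in $\Lambda$. The orthogonal complement $N$ has signature $(1,5)$, and $\ell(N)=2$. Multiplication by $\zeta$ is an isometry of $T$. By (N2), some isometry of $N$ has the matching action on the discriminant group. Together they extend to an isometry $h$ of $\Lambda$.

Let $\omega\in T\otimes\C$ be an eigenvector of $h$ belonging to the place where $a/\delta>0$. Its eigenvalue $\lambda$ is a primitive $60$-th root of unity. We have $\langle\omega,\omega\rangle=0$ and $\langle\omega,\bar\omega\rangle>0$. Since $T\otimes\Q$ is irreducible under $h$, we have $\omega^\perp\cap\Lambda=N$.

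By surjectivity of the period map, $\omega$ is the period of a K3 surface $S$. It is projective because $N$ contains a class of positive square. Compose the Hodge isometry $h$ with $\pm1$ and with reflections in $(-2)$-classes of $N$, so that it preserves the ample cone. By the Torelli theorem, the result is induced by an automorphism of $S$. The reflections fix $\omega$, so the multiplier is $\lambda$ or $-\lambda=\lambda^{31}$. Both have order $60$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M2}]
Let $V$ be a canonical surface with $K_V\sim0$. Its minimal resolution is a K3 or abelian surface, on which every birational self-map is an automorphism. A multiplier of order $m$ is an eigenvalue on the transcendental lattice, whose rank is at most $21$. Hence $\varphi(m)\le21$, and so $\varphi(m)\le20$.

The converse follows from \cite{MO} and Proposition \ref{sixty}. Finally $\overline M_2=M_2$, because $\varphi(2m)=\varphi(m)$ for odd $m$.
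\end{proof}

\section{Semi-log canonical case}\label{slc}

\begin{prop}\label{upper}
Let $(X,\Delta)$ be a Calabi--Yau pair with standard coefficients, coregularity $c$ and index $m$. Then $m\in\overline M_c$.
\end{prop}

\begin{proof}
The index is finite by Theorem \ref{gongyo}. Let $s$ generate $\OO_X(m(K_X+\Delta))$.

\begin{step}
We construct a connected cyclic cover.
\end{step}

Remove a closed subset of codimension at least two, so that the remaining open set $X^\circ$ has only double normal crossings, disjoint from $\operatorname{Supp}\Delta$. Since $X$ is connected and $S_2$, the set $X^\circ$ is connected. So is $X^*=X^\circ\setminus\operatorname{Supp}\Delta$. The $m$-th roots of $s$ in the line bundle $\omega_{X^*}$ form an \'etale $\mu_m$-cover $U\to X^*$. Let $\Omega$ be the tautological generator of $\omega_U$.

Suppose that $U$ is disconnected. Then there are a proper divisor $m'$ of $m$ and a section $s'$ of $\omega_{X^*}^{m'}$ with $(s')^{m/m'}=s$. Comparing divisors shows that $m'\Delta$ is integral and that $s'$ generates $\OO(m'(K_X+\Delta))$ on $X^\circ$. By the $S_2$ property it does so on $X$. This contradicts the minimality of $m$. Thus $U$ is connected.

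\begin{step}
We compare residues on the components of the cover.
\end{step}

For each irreducible component $U_j$ of $U$, let $X_j$ be the normalization of the corresponding component of $X$ in $\C(U_j)$. Over a component of $\Delta$ with coefficient $1-1/q$, the ramification index is $q$. Hence the crepant boundary $\Delta_j$ on $X_j$ is effective and reduced, and $\Omega$ generates $\OO(K_{X_j}+\Delta_j)$. Let $(Y_j,\Gamma_j)$ be a dlt blow-up of $(X_j,\Delta_j)$.

We claim that for any minimal strata $V,V'$ of $\coprod(Y_j,\Gamma_j)$ there is a birational map $V\dashrightarrow V'$ which pulls $\omega_{V'}$ back to $\pm\omega_V$. On a single $Y_j$, this is Lemma \ref{link}.

Suppose that $U_i$ and $U_j$ meet along a divisor. This divisor determines components $D_i\subset\Gamma_i$ and $D_j\subset\Gamma_j$, and a birational map between them. Since $\Omega$ is a section of $\omega_U$, its residues on $D_i$ and $D_j$ are opposite. Lemma \ref{link}, applied to $D_i\dashrightarrow D_j$, proves the claim for minimal strata contained in $D_i$ and $D_j$. As $U$ is connected, the claim follows. In particular, all minimal strata have dimension $c$.

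\begin{step}
We let the Galois group act.
\end{step}

A generator $\sigma$ of $\mu_m$ satisfies $\sigma^*\Omega=\zeta\Omega$, with $\zeta$ of order $m$. It maps $Y_1$ birationally to some $Y_j$. Choose minimal strata $V\subset Y_1$ and $V'\subset Y_j$. Lemma \ref{link} gives a birational map $V\dashrightarrow V'$ which pulls $\omega_{V'}$ back to $\pm\zeta\omega_V$. Compose it with the map $V'\dashrightarrow V$ from Step 2. The resulting self-map of $V$ has multiplier $\pm\zeta$, and Lemma \ref{sign} applies.
\end{proof}

Next we show that every multiplier comes from a gluing.

\begin{prop}\label{glue}
Let $V$ be a projective canonical variety of dimension $c$ with $K_V\sim0$. Let $g$ be a birational self-map whose multiplier $\lambda$ has order $m$. Then there is a Calabi--Yau pair $(X,0)$ of dimension $c+1$, coregularity $c$ and index $m$, with $K_X$ Cartier.

If $V$ is smooth and $g$ is an automorphism, then $X$ can be taken to have simple normal crossings, with double locus three disjoint copies of $V$.
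\end{prop}

\begin{proof}
By \cite{BCHM}, we may replace $V$ by a $\Q$-factorial terminalization. Then $g$ is an isomorphism in codimension one. Choose a very ample divisor $A$ such that $A'=g^*A$ is Cartier, and put
$$W_0=\PP_V\bigl(\OO(A)\oplus\OO(A')\bigr).$$
With its two distinguished sections as boundary, $W_0$ is a plt pair. Its log canonical sheaf is generated by $\Omega=d\log z\wedge\omega$, where $z$ is a fiber coordinate.

The ring
$$R=\bigoplus_{a,b\ge0}H^0(V,aA+bA')$$
is finitely generated by \cite[Corollary 1.1.9]{BCHM}, since $K_V\sim0$ and $A,A'$ are big. Grade it by $a+b$ and put $W=\operatorname{Proj}R$. This is the ample model of $\OO_{W_0}(1)$, so $W_0\dashrightarrow W$ extracts no divisor. Over the open set where $g$ is an open immersion, both $A$ and $A'$ are very ample, and the map is an open immersion there. Hence $W_0\dashrightarrow W$ is an isomorphism in codimension one.

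Consider the two quotients of $R$ given by $b=0$ and by $a=0$. Each is isomorphic to the section ring of $A$, the second by means of $g$. Their kernels together generate the irrelevant ideal. So they define disjoint divisors $S,S'\subset W$, each isomorphic to $V$, which are the transforms of the two sections.

The form $\Omega$ generates $\OO_W(K_W+S+S')$, and $(W,S+S')$ is plt. Under the above identifications, the residues of $\Omega$ are $\omega$ on $S$ and $-\lambda^{-1}\omega$ on $S'$. For sufficiently divisible $k$, the ample line bundle $\OO_W(k)$ restricts to $\OO_V(kA)$ on both.

Now take two copies $P_1,P_2$ of $V\times\PP^1$. Using the identity of $V$, glue
\begin{itemize}
\item $S'$ to the zero section of $P_1$,
\item the infinity section of $P_1$ to the zero section of $P_2$, and
\item the infinity section of $P_2$ to $S$.
\end{itemize}
Let $X$ be the resulting scheme. The bundle $\OO_W(k)$ and the bundles $\OO_V(kA)\boxtimes\OO(1)$ glue to an ample line bundle, so $X$ is projective. It is nodal in codimension one. If $\nu$ is its normalization, the exact sequence
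$$0\to\OO_X\to\nu_*\OO_{W\sqcup P_1\sqcup P_2}\to\OO_V^{\oplus3}\to0$$
shows that $X$ is $S_2$.

Near any one double divisor, we can rescale the forms $d\log z\wedge\omega$ on the two branches so that their residues are opposite. They then generate $\omega_X$. Hence $K_X$ is Cartier and numerically trivial, and $X$ is slc of coregularity $c$.

A global section of $\omega_X^j$ restricts on each component to a constant multiple of $(d\log z\wedge\omega)^j$. Going once around the cycle, the three gluing conditions multiply this constant by $\lambda^{\pm j}$. So a nonzero section exists if and only if $\lambda^j=1$, and such a section vanishes nowhere. Thus the index is $m$.

If $V$ is smooth and $g$ is an automorphism, then $W=W_0$ is smooth. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By Proposition \ref{upper}, every index lies in $\overline M_c$. By Proposition \ref{glue}, every element of $M_c$ occurs as stated. For odd $m\in M_c$, take the product of such an example with
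$$\bigl(\PP^1,\ \tfrac12[0]+\tfrac12[1]+[\infty]\bigr).$$
This pair has index two and coregularity zero. So the product has index $2m$ and coregularity $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\overline M_0\subset\overline M_1\subset\overline M_2$. So the first assertion follows from Proposition \ref{upper} and Theorem \ref{M2}. For the second, apply Proposition \ref{glue} to the K3 automorphisms of Theorem \ref{M2}.
\end{proof}

\section{Non-log canonical case}\label{non}

The projective cone over a canonically polarized curve has trivial canonical class, but its vertex is not a rational singularity. We remove this defect by taking a quotient.

\begin{lem}\label{surface}
There is a normal projective rational surface $F$ with rational singularities and $3K_F\sim0$, together with an action of $\Gm$ which has weight $3$ on $H^0(F,3K_F)$.
\end{lem}

\begin{proof}
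Let $f(x,y)$ be a binary sextic with distinct roots, and put
$$\tilde R=\C[x,y,z]/(z^3-f),\qquad\deg x=\deg y=1,\quad\deg z=2.$$
Let $\mu_6$ act by scalars on $(x,y)$ and trivially on $z$. Outside the origin, $\operatorname{Spec}\tilde R$ is smooth and the action is free. The invariant ring $R$ is concentrated in even degrees. Put
$$F=\operatorname{Proj}R[w],\qquad\deg w=2.$$
Then $F$ is the union of $\operatorname{Spec}R$ and the irreducible curve $C=\{w=0\}$. Away from the vertex of $\operatorname{Spec}R$, it has only quotient singularities.

The canonical module of $\tilde R$ is generated by $\eta=dx\wedge dy/z^2$. This form has degree $-2$ and $\mu_6$-weight $2$. The elements of degree at most zero are therefore spanned by
$$\eta,\quad x\eta,\quad y\eta,\quad x^2\eta,\quad xy\eta,\quad y^2\eta,\quad z\eta.$$
Their weights are $2$, $3$ and $4$ modulo $6$, so no nonzero combination is invariant. Hence the canonical module of $R$ lives in positive degrees, that is, $R$ has negative $a$-invariant. By the criterion of Flenner and Watanabe \cite{W}, the vertex is a rational singularity.

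The form $\eta^3$ is invariant, so it generates $\OO(3K_F)$ on $\operatorname{Spec}R$. Put $s=x/y$ and $u=w/z$, so that $u=1/z$ on this chart. From $y^6=z^3/f(s,1)$ we get $\C(F)=\C(s,u)$ and
$$\eta^3=-\frac{(ds\wedge du)^3}{8f(s,1)}.$$
At a general point of $C$, the functions $s,u$ are local coordinates and $C=\{u=0\}$. Thus $\eta^3$ has neither a zero nor a pole along $C$, and $3K_F\sim0$. The action of $\Gm$ which scales $w$ fixes $s$ and scales $u$. It has weight $3$ on $\eta^3$.
\end{proof}

In particular, the pluricanonical representation of $F$ has infinite image.

\begin{proof}[Proof of Theorem \ref{nonlc}]
Let $B$ be an abelian variety of dimension $n-2$. Take $N\in\operatorname{Pic}^0(B)$, and let $P\to B$ be the associated $\Gm$-torsor. Put
$$\pi:X=(P\times F)/\Gm\to B.$$
This bundle is locally trivial in the Zariski topology. It is projective, because $F$ has a linearized ample line bundle. So $X$ is a normal projective variety with rational singularities.

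The surface $F$ is $\Q$-factorial, since it has rational singularities. As $F$ is rational, the class group of $F\times B'$ is generated by pull-backs from the two factors, for every open $B'\subset B$. Hence $X$ is $\Q$-factorial.

By Lemma \ref{surface}, $\OO_X(3K_X)\simeq\pi^*N^{\pm3}$, so $K_X\equiv0$. The map $\pi^*$ is injective on Picard groups. If $N$ is not torsion, then $K_X\not\sim_\Q0$. If $N$ has prime order $\ell>3$, then $K_X$ is torsion of order divisible by $\ell$.
\end{proof}

\section{Applications}\label{appl}

To pass from threefolds to fourfold singularities, we use the following special case of a theorem of Koll\'ar.

\begin{thm}[{\cite[Theorem 8]{Ko12}}]\label{kollar}
Let $Z$ be a connected projective simple normal crossing threefold. Then there are an isolated normal fourfold singularity $x\in X$ and a proper birational morphism $\pi:Y\to X$ with the following properties. The map $\pi$ is an isomorphism outside $x$, its reduced fiber over $x$ is $Z$, the divisor $Z$ is Cartier on $Y$, and $\OO_Z(-Z)$ is ample.
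\end{thm}

\begin{proof}[Proof of Theorem \ref{local}]
The bound follows from Theorems \ref{localbound} and \ref{M2}.

Conversely, let $\varphi(m)\le20$. Let $Z$ be the threefold of index $m$ given by Proposition \ref{glue} for an automorphism of a K3 surface $S$. Apply Theorem \ref{kollar} to $Z$. Near $Z$, the variety $Y$ is normal and Gorenstein. The pair $(Y,Z)$ is log canonical by inversion of adjunction \cite{Ka}.

Since $K_Z\equiv0$, Kodaira vanishing for simple normal crossing varieties gives $H^1(Z,\OO_Z(-jZ))=0$ for all $j\ge1$. So a generator of
$$\OO_Y(m(K_Y+Z))|_Z\simeq\OO_Z$$
lifts to every thickening of $Z$. By the theorem on formal functions, it lifts to a neighborhood of $Z$. It follows that $mK_X$ is Cartier and that $K_Y+Z=\pi^*K_X$. Hence $X$ is log canonical and $x$ is an lc center. If $m'K_X$ is Cartier, then restriction gives $m'K_Z\sim0$. So the index at $x$ is exactly $m$.

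At the generic point of a double surface $S\subset Z$, the variety $Y$ is a normal surface germ containing a nodal Cartier divisor. It is therefore smooth or of type $A$, with $Z$ as its toric boundary. Thus a dlt blow-up of $(Y,Z)$ has a stratum which is crepant birational to $(S,0)$. This pair is klt, so the stratum is minimal and the coregularity is two.
\end{proof}

The new index is also an obstruction to smoothing.

\begin{cor}
Let $Z$ be a connected projective simple normal crossing threefold with $K_Z\equiv0$ and index $60$. Then $Z$ is not a fiber of a flat projective family over a smooth curve whose general fiber is smooth.
\end{cor}

\begin{proof}
A general fiber would be a smooth threefold with numerically trivial canonical class. Let $m$ be the index of the geometric generic fiber. By \cite{B} and \cite{MO}, we have $\varphi(m)\le20$ and $m\ne60$. Semicontinuity gives $H^0(Z,\omega_Z^m)\ne0$. Since $Z$ is connected and reduced and $K_Z\equiv0$, this forces $mK_Z\sim0$. Hence $60$ divides $m$. But $60$ is the only multiple of $60$ with $\varphi(m)\le20$, a contradiction.
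\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[B]{B} A. Beauville, Some remarks on K\"ahler manifolds with $c_1=0$, in \emph{Classification of algebraic and analytic manifolds}, Progr. Math. 39, Birkh\"auser, 1983, 1--26.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[Br]{Br} S. Brandhorst, The classification of purely non-symplectic automorphisms of high order on K3 surfaces, J. Algebra 533 (2019), 229--265.

\bibitem[FFMP]{FFMP} F. Figueroa, S. Filipazzi, J. Moraga and J. Peng, Complements and coregularity of Fano varieties, arXiv:2211.09187.

\bibitem[FMM]{FMM} S. Filipazzi, M. Mauri and J. Moraga, Index of coregularity zero log Calabi--Yau pairs, arXiv:2209.02925.

\bibitem[Fj1]{Fj1} O. Fujino, Abundance theorem for semi log canonical threefolds, Duke Math. J. 102 (2000), 513--532.

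\bibitem[Fj2]{Fj2} O. Fujino, The indices of log canonical singularities, Amer. J. Math. 123 (2001), 229--253.

\bibitem[Fj3]{Fj3} O. Fujino, Minimal model theory for log surfaces, Publ. Res. Inst. Math. Sci. 48 (2012), 339--371.

\bibitem[FG]{FG} O. Fujino and Y. Gongyo, Log pluricanonical representations and the abundance conjecture, Compos. Math. 150 (2014), 593--620.

\bibitem[G]{G} Y. Gongyo, Abundance theorem for numerically trivial log canonical divisors of semi-log canonical pairs, J. Algebraic Geom. 22 (2013), 549--564.

\bibitem[HLS]{HLS} Z. Hu, K. Liu and Y. Shen, Uniform indices and effective Iitaka fibrations, arXiv:2612.25064.

\bibitem[I]{I} S. Ishii, The quotients of log-canonical singularities by finite groups, in \emph{Singularities---Sapporo 1998}, Adv. Stud. Pure Math. 29, 2000, 135--161.

\bibitem[Ka]{Ka} M. Kawakita, Inversion of adjunction on log canonicity, Invent. Math. 167 (2007), 129--133.

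\bibitem[Ko1]{Ko12} J. Koll\'ar, Dual graphs of exceptional divisors, arXiv:1203.2533.

\bibitem[Ko2]{Ko13} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

\bibitem[MO]{MO} N. Machida and K. Oguiso, On K3 surfaces admitting finite non-symplectic group actions, J. Math. Sci. Univ. Tokyo 5 (1998), 273--297.

\bibitem[Mc]{Mc} C. T. McMullen, K3 surfaces, entropy and glue, J. Reine Angew. Math. 658 (2011), 1--25.

\bibitem[NS]{NS} Y. Nakamura and K. Shibata, A non-klt counterexample to Shokurov's index conjecture, arXiv:2608.28038.

\bibitem[N]{N} V. V. Nikulin, Integral symmetric bilinear forms and some of their applications, Math. USSR-Izv. 14 (1980), 103--167.

\bibitem[O1]{O1} OpenAI, Log abundance in characteristic zero, preprint, September 2026.

\bibitem[O2]{O2} OpenAI, Uniform indices for semi-log-canonical log Calabi--Yau pairs, preprint, October 2026.

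\bibitem[U]{U} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[W]{W} K.-i. Watanabe, Rational singularities with $k^*$-action, in \emph{Commutative algebra (Trento, 1981)}, Lecture Notes in Pure and Appl. Math. 84, Dekker, 1983, 339--351.

\end{thebibliography}
\end{document}
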